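\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\CP}{\mathscr C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the rigidity of quasicrystallic and
$Z^\gamma$-circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of B\"ucking's rigidity theorems for orthogonal
$Z^\gamma$-circle patterns, isoradial quasicrystallic circle patterns and
quasicrystallic $Z^\gamma$-circle patterns. All three follow from one statement
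about two embedded patterns on a Euclidean cone. Each of the two quotients of
their radius functions is a positive harmonic function on an explicit network,
and an area estimate shows that one of these two networks is recurrent. The
proof uses no ring lemma and no estimate of quotients of radii. It also removes
the convexity assumptions from the original theorems.
\end{abstract}

\section{Introduction}

Two circle patterns with equal combinatorics and equal intersection angles are
a discrete model of a conformal map. The discrete power functions $Z^\gamma$,
$0<\gamma<2$, of Bobenko and Agafonov~\cite{Bo99,AB00,Ag03,Agpsi} and their
quasicrystallic versions~\cite{BMS05} are basic examples. They are defined by
difference equations, and one would like to recognize them from their geometry
alone. For the orthogonal patterns such a characterization was conjectured
in~\cite{Ag05}.

B\"ucking~\cite{Bue10} proved it: up to scaling, the orthogonal
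$Z^\gamma$-circle pattern is the only embedded orthogonal pattern with its
combinatorics which fills the sector of angle $\gamma\pi/2$ and has its boundary
circles centered on the sides. She also proved rigidity for large classes of
isoradial quasicrystallic patterns in the plane and of quasicrystallic
$Z^\gamma$-patterns on a cone. Her proof for the sector rests on a ring lemma
and on the estimate $1+O(1/n)$ for the quotient of neighboring radii in the
$n$th generation. This estimate adapts work of Aharonov, and for its proof
\cite{Bue10} refers to her thesis. The other cases require in addition an
extension of Schramm's theorem on the square grid~\cite{Sch97}, finite and
infinite flips of quad-surfaces in $\Z^d$, and a study of the convexity of the
kites.

In this article we derive all these rigidity results from a single one,
Theorem~\ref{theoCone}, whose proof is self-contained and needs none of these
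tools. It consists of a trigonometric identity, three short lemmas on the
distance of the intersection points from the apex, and a summation by parts.
The convexity assumptions, the restrictions on $\gamma\in(0,2)$ and the
conditions on the quad-surface in~\cite{Bue10} turn out to be unnecessary. Our
subject is uniqueness; we do not reprove the construction and the embeddedness
of the $Z^\gamma$-patterns.

For patterns in the plane there are also the general rigidity theorems of
He~\cite{He99}, B\"ucking~\cite{Bue16}, and Ge, Yu and Zhou~\cite{GYZ25}, which
allow more general combinatorics than we do but do not treat cones. He's method,
which the other two papers follow, first bounds the quotient of the two radius
functions by means of a maximum principle in the hyperbolic plane and vertex
extremal length. Then a Liouville theorem is applied, compare
Dubejko~\cite{Du97}. Bounding this quotient is the hard step in~\cite{Bue10} as
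well. Our simplification is to skip it. The quotient is itself harmonic, and it
is positive for free. Its conductances are not known to be bounded, but they
are comparable to a length in one pattern divided by a length in the other, so
that energies can be estimated by areas.

Several ingredients are familiar. Lemmas~\ref{lemArea} and~\ref{lemDist} are a
length--area argument of Courant--Lebesgue type; for circle packings,
length--area arguments go back to Rodin and Sullivan~\cite{RS87}. Energies of
radial cut-off functions on Delaunay graphs are also bounded by areas
in~\cite{LLLR26}. Lemma~\ref{lemPaths} is the observation behind greedy routing
in Delaunay triangulations~\cite{BM04}. That cut-off functions of bounded energy
suffice for a Liouville theorem is known for elliptic equations~\cite{BCN97}
and for networks~\cite{GN13}. Differences of corresponding angles are also used
in recent rigidity proofs for the hexagonal lattice~\cite{Doyle26,Hex26}, in
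the second of these together with summation by parts.

Section~\ref{secPatterns} fixes the notation and shows that the quotient of two
radius functions is harmonic. Section~\ref{secApex} contains the three lemmas
and Section~\ref{secCone} the main argument. In Sections~\ref{secZgamma}
and~\ref{secQuasi} we read off the theorems of~\cite{Bue10}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Circle patterns}\label{secPatterns}

The combinatorics of our patterns is given by a \emph{rhombic embedding} $\D$
covering $\C$, that is, an edge-to-edge tiling of the plane by rhombi with sides
of length one. We assume throughout that the angles of the rhombi are bounded
away from $0$. Then the vertex degrees are bounded above and the areas of the
rhombi are bounded below. The assumption holds if $\D$ is
\emph{quasicrystallic}, which means that only finitely many edge directions
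occur.

The vertices of $\D$ are colored alternately white and black, and $0$ is a white
vertex. The white diagonals of the rhombi form a connected graph $G$, and the
black diagonals form its dual $G^*$. We write $v,w$ for white and $a,b$ for
black vertices. The letter $e$ stands for a face of $\D$ and for either of its
diagonals. For a function $u$ on $V(G)$ or on $V(G^*)$, we denote by
$|\nabla u(e)|$ the absolute difference of its values at the ends of the
respective diagonal.

The intersection angles are given by a \emph{labelling} $\alpha$ of the faces
with
\[ \alpha_0\le\alpha(e)\le\pi-\alpha_0\qquad\text{for some }\alpha_0>0. \]
They need not be the angles of the rhombi. For $\Theta>0$ let $X_\Theta$ be the
Euclidean cone of angle $\Theta$, with polar coordinates $\rho\ge0$ and
$\vartheta\in\R/\Theta\Z$. In particular $X_{2\pi}=\C$.

\begin{definition}\label{defPattern}
Let $r:V(G)\to(0,\infty)$. For each face $e=[v,w]$ take the Euclidean kite,
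convex or not, with sides of length $r(v)$ at $v$, sides of length $r(w)$ at
$w$, and angle $\alpha(e)$ at both black vertices. Glue these kites like the
faces of $\D$. An \emph{embedded circle pattern on $X_\Theta$} for $\D$ and
$\alpha$ with \emph{radius function} $r$ is an injective local isometry of the
resulting surface into $X_\Theta$ which sends the vertex $0$ to the apex.
\end{definition}

White vertices are the centers of the circles and black vertices are their
intersection points. The definition says that the kites have disjoint interiors
and close up around every vertex. For $\Theta=2\pi$ it agrees, up to a
translation, with the one in~\cite{Bue10}.

For a black vertex $b$ we write $\rho(b)>0$ for its distance from the apex
\emph{in the pattern}, whereas $|b|$ and $|a-b|$ are always measured \emph{in
the rhombic embedding}. A pattern is \emph{unbounded} if $\rho$ is unbounded on
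$V(G^*)$. A pattern whose kites cover $X_\Theta$ is unbounded, since it is then
a homeomorphism and its black vertices cannot accumulate.

Let $d(e)$ be the distance between the white vertices $v,w$ of the Euclidean
kite of $e$, and $\ell(e)$ the distance between its black vertices $b,b'$. Let
$\theta=\theta(v,w)\in(0,\pi-\alpha(e))$ be the angle at $v$ of the \emph{half
kite} $(b,v,w)$. Then
\begin{equation}\label{eqKite}
 d\sin\theta=r(w)\sin\alpha,\qquad d\cos\theta=r(v)-r(w)\cos\alpha,\qquad
 \tfrac12\,\ell d=r(v)r(w)\sin\alpha .
\end{equation}
After choosing a branch of $\vartheta$ on a kite of the pattern, the map
$\rho\,\mathrm e^{i\vartheta}$ \emph{lays out} this kite isometrically in $\C$,
and $\rho$ becomes the distance from the origin. Hence
\begin{equation}\label{eqChord}
 |\rho(b)-\rho(b')|\le\ell(e)\le\rho(b)+\rho(b').
\end{equation}

We write $x\lesssim y$ if $x\le Cy$ with a constant $C$ that depends only on
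$\D$, $\alpha_0$, $\Theta$ and the patterns under consideration. Quantities
belonging to a pattern $\CP_j$ carry the index $j$.

\begin{proposition}\label{propHarm}
Let $\CP_1$ and $\CP_2$ be embedded circle patterns on $X_\Theta$ for $\D$ and
$\alpha$, and let $h=r_1/r_2$. There are conductances
$0<c(e)\lesssim\ell_2(e)/d_1(e)$ on the undirected edges of $G$ such that
\[ \sum_{w:\,[v,w]\in E(G)}c([v,w])\,\bigl(h(w)-h(v)\bigr)=0
   \qquad\text{for all }v\in V(G). \]
\end{proposition}

\begin{proof}
For $e=[v,w]$ put $x=x(v,w)=\theta_1(v,w)-\theta_2(v,w)$. By~\eqref{eqKite},
\[ \sin x=\frac{\bigl(r_1(w)r_2(v)-r_1(v)r_2(w)\bigr)\sin\alpha}{d_1d_2}
   =\frac{\ell_2}{2d_1}\,\bigl(h(w)-h(v)\bigr). \]
Thus $x=c(e)(h(w)-h(v))$ with
\[ c(e)=\frac{x}{\sin x}\cdot\frac{\ell_2(e)}{2d_1(e)}, \]
where $x/\sin x=1$ for $x=0$. The first factor is positive and bounded because
$|x|<\pi-\alpha_0$. It is symmetric in $v$ and $w$ because
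$\theta_j(v,w)+\theta_j(w,v)=\pi-\alpha(e)$ gives $x(w,v)=-x(v,w)$. Finally
$\sum_w x(v,w)=0$, since in both patterns the angles $\theta_j(v,w)$ add up to
$\pi$ if $v\ne0$ and to $\Theta/2$ if $v=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The distance from the apex}\label{secApex}

In this section we fix one embedded circle pattern on $X_\Theta$. We work with
the intersection points rather than the centers because $\ell^2$, unlike $d^2$,
is controlled by the area of the kite however different the two radii are. This
is why no ring lemma is needed. For $R>0$ define a cut-off function on $V(G^*)$
by
\[ \chi_R(b)=\min\bigl\{1,\max\{0,\,2-2\rho(b)/R\}\bigr\}. \]
It equals $1$ where $\rho\le R/2$ and $0$ where $\rho\ge R$.

\begin{lemma}\label{lemArea}
Let $E_R$ be the set of faces having a black vertex $b$ with $\rho(b)<R$. Then
\[ \sum_{e\in E_R}\min\{\ell(e),R\}^2\lesssim R^2\qquad\text{and}\qquad
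   \sum_e|\nabla\chi_R(e)|^2\lesssim1 . \]
\end{lemma}

\begin{proof}
Let $e\in E_R$ and $m=\min\{\ell(e),R\}$. All sides of the kite have length at
least $\ell(e)/2$. So the half kite at $b$ contains an isosceles triangle with
legs $m/2$ enclosing the angle $\alpha(e)$ at $b$. Its area is at least
$\frac18m^2\sin\alpha_0$. These triangles have disjoint interiors and lie in the
disc $\{\rho\le2R\}$ of area $2\Theta R^2$. This proves the first estimate. The
second follows, since $|\nabla\chi_R(e)|\le2m/R$ on $E_R$ by~\eqref{eqChord},
and $|\nabla\chi_R(e)|=0$ elsewhere.
\end{proof}

\begin{lemma}\label{lemPaths}
From every black vertex there starts an infinite path in $G^*$ along which
$\rho$ strictly increases. There also starts a path along which $\rho$ strictly
decreases and which is infinite or ends at a vertex adjacent to $0$ in $\D$.
\end{lemma}

\begin{proof}
Lay out the kites at a black vertex $b$, using branches of $\vartheta$ which
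agree at $b$. The half kites at $b$ form a polygon $P$ with $b$ in its interior.
The neighbors of $b$ in $G^*$ are the mirror images of $b$ in the lines spanned
by the sides of $P$.

The ray from $b$ pointing away from the origin meets a side of $P$. The origin
and $b$ lie strictly on the same side of its line, so the mirror image of $b$ is
farther from the origin than $b$. If $b$ is not adjacent to $0$, no kite at $b$
contains the apex, and the origin lies outside $P$. The segment from $b$ to the
origin then crosses a side of $P$, and the corresponding mirror image is closer
to the origin than $b$. Iterating these steps gives the two paths.
\end{proof}

We call these paths \emph{ascending} and \emph{descending}.

\begin{lemma}\label{lemDist}
There is a constant $K$ such that $\rho(a)\le K\rho(b)$ for all black vertices
$a,b$ with $|a|\le|b|$.
\end{lemma}

\begin{proof}
We first show that there is a constant $A\ge2$ such that, for any black vertices
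$a,b$,
\begin{equation}\label{eqLocal}
 |b|>A\,(|a-b|+1)\quad\Longrightarrow\quad\rho(a)<2\rho(b).
\end{equation}
Suppose that $\rho(a)\ge2\rho(b)=:R$ and $|b|>2(|a-b|+1)$. Then $\chi_R=0$ on an
ascending path from $a$ and $\chi_R=1$ on a descending path from $b$. Drawn in
the rhombic embedding, both paths meet the circle $\{|z-b|=t\}$ whenever
$|a-b|+1\le t\le|b|-1$.

Let $F_t$ be the set of closed rhombi meeting this circle. Comparing areas gives
$\#F_t\lesssim t$. The black diagonals of the rhombi containing any one point
form a connected graph. As the circle is connected, so do the black diagonals of
$F_t$. This graph meets both paths, whence
\[ 1\le\Bigl(\sum_{e\in F_t}|\nabla\chi_R(e)|\Bigr)^2
   \lesssim t\sum_{e\in F_t}|\nabla\chi_R(e)|^2 . \]
Divide by $t$ and integrate. A rhombus belongs to $F_t$ only for $t$ in an
interval of length at most $2$, so Lemma~\ref{lemArea} yields
\[ \log\frac{|b|-1}{|a-b|+1}\lesssim\sum_e|\nabla\chi_R(e)|^2\lesssim1 . \]
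This proves~\eqref{eqLocal}.

Now let $|a|\le|b|=n$. We may assume $n>10A+4$, as this excludes only finitely
many pairs. Moving $a$ along an ascending path, we may also assume
$n-2\le|a|\le n$. Let $N=\lceil2\pi A\rceil$. Every point of the plane is within
distance $2$ of a black vertex. Dividing an arc of $\{|z|=n\}$ of length at most
$\pi n$ into $N$ equal parts, we therefore find black vertices
$a=a_0,a_1,\dots,a_N=b$ with $|a_i|\ge n-2$ and $|a_{i-1}-a_i|\le n/(2A)+4$.
Then
\[ A\,(|a_{i-1}-a_i|+1)\le n/2+5A<n-2\le|a_i| , \]
and $N$ applications of~\eqref{eqLocal} give $\rho(a)\le2^N\rho(b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of circle patterns on a cone}\label{secCone}

\begin{theorem}[Rigidity on a cone]\label{theoCone}
Let $\D$ and $\alpha$ be as in Section~\ref{secPatterns}. Let $\CP_1$ and
$\CP_2$ be embedded circle patterns on $X_\Theta$ for $\D$ and $\alpha$, at
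least one of them unbounded. Then $r_1/r_2$ is constant, and the patterns differ
by a scaling and an isometry of $X_\Theta$ fixing the apex. This isometry is a
rotation if the patterns have the same orientation.
\end{theorem}

\begin{proof}
Choose black vertices $b_k$ with $\max\{\rho_1(b_k),\rho_2(b_k)\}\to\infty$.
After passing to a subsequence and, if necessary, exchanging the two patterns,
we have $\rho_2(b_k)\le\rho_1(b_k)\to\infty$. With this numbering let $h$ and
$c$ be as in Proposition~\ref{propHarm}. Let $K$ be a constant of
Lemma~\ref{lemDist} for both patterns, and put $R=R_k=\rho_1(b_k)/K$. Applying
that lemma first to $\CP_1$ and then to $\CP_2$, we get for every black vertex
$a$
\begin{equation}\label{eqNested}
 \rho_1(a)<R\quad\Longrightarrow\quad|a|<|b_k|
 \quad\Longrightarrow\quad\rho_2(a)\le K^2R .
\end{equation}

\emph{Cut-off functions of bounded energy.}
Let $\chi=\chi_R$ be the cut-off function of $\CP_1$, and define on $V(G)$
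\[ \varphi_k(v)=\min\{\chi(b): b\text{ adjacent to }v\text{ in }\D\}. \]
By~\eqref{eqNested}, $\varphi_k$ has finite support. The ends of an edge
$e=[v,w]$ have a common black neighbor, so
$|\nabla\varphi_k(e)|\le\omega(v)+\omega(w)$, where $\omega(v)$ is the
oscillation of $\chi$ on the black neighbors of $v$. In $\CP_1$ these neighbors
are joined to $v$ by segments of length $r_1(v)$, and in $G^*$ they form a
cycle. Hence
\[ \omega(v)\le\frac{4r_1(v)}R\qquad\text{and}\qquad
   \omega(v)\le\sum_{e'\ni v}|\nabla\chi(e')| . \]
By~\eqref{eqKite}, $r_1(v)$ and $r_1(w)$ are at most $d_1(e)/\sin\alpha_0$.
Together with the bound on the degrees and Lemma~\ref{lemArea} this gives
\[ |\nabla\varphi_k(e)|\lesssim\frac{d_1(e)}R\qquad\text{and}\qquad
   \sum_e|\nabla\varphi_k(e)|^2\lesssim1 . \]

Let $S_k$ be the finite set of faces with $|\nabla\varphi_k(e)|\ne0$. If
$e\in S_k$, then $\varphi_k$ is positive at a white vertex of $e$, so both black
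vertices of $e$ satisfy $\rho_1<R$. By~\eqref{eqNested} they satisfy
$\rho_2\le K^2R$, and $\ell_2(e)\le2K^2R$ by~\eqref{eqChord}.
Lemma~\ref{lemArea} for $\CP_2$ and the radius $2K^2R$ now shows that
$\sum_{e\in S_k}\ell_2(e)^2\lesssim R^2$. Since $c\lesssim\ell_2/d_1$, the
Cauchy--Schwarz inequality yields, uniformly in $k$,
\begin{equation}\label{eqEnergy}
 \sum_e c(e)|\nabla\varphi_k(e)|^2
 \lesssim\frac1R\sum_{e\in S_k}\ell_2(e)\,|\nabla\varphi_k(e)|\lesssim1 .
\end{equation}

\emph{Summation by parts.}
Fix an edge $e_0$ of $G$. As $R_k\to\infty$, the functions $\varphi_k$
eventually equal $1$ on any given finite set. Along a subsequence they therefore
equal $1$ at both ends of $e_0$, and the sets $S_k$ are pairwise disjoint. Let
$\varphi$ be the mean of $N$ members of this subsequence. By~\eqref{eqEnergy},
$\sum_e c(e)|\nabla\varphi(e)|^2\lesssim1/N$. Multiply the equation of
Proposition~\ref{propHarm} by $\varphi(v)^2/h(v)$ and sum over $v$. This gives
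\begin{align*}
 0&=\sum_{e=[v,w]}c(e)\bigl(h(v)-h(w)\bigr)
     \Bigl(\frac{\varphi(v)^2}{h(v)}-\frac{\varphi(w)^2}{h(w)}\Bigr)\\
  &=\sum_e c(e)|\nabla\varphi(e)|^2-\sum_{e=[v,w]}c(e)h(v)h(w)
     \Bigl(\frac{\varphi(v)}{h(v)}-\frac{\varphi(w)}{h(w)}\Bigr)^2 .
\end{align*}
Keeping only the term of $e_0=[v,w]$ in the last sum, we obtain
\[ c(e_0)\,\frac{(h(v)-h(w))^2}{h(v)h(w)}\lesssim\frac1N
   \qquad\text{for all }N. \]
Thus $h(v)=h(w)$, and $h$ is constant.

After a scaling, both patterns are local isometries of the same connected
surface. Near the vertex $0$ they differ by an isometry of $X_\Theta$ fixing the
apex, and hence they do so everywhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of $Z^\gamma$-circle patterns in a sector}\label{secZgamma}

\subsection{Definition and known properties}

Let $0<\gamma<2$, $0<\psi<\pi$ and $\sigma=\gamma(\pi-\psi)$. In the quadrant
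$\Z_+^2=\{(n,m)\in\Z^2:n,m\ge0\}$ color $(n,m)$ white if $n+m$ is even. Let
$\alpha_\psi$ be equal to $\psi$ on the squares whose lower left corner is white
and to $\pi-\psi$ on the others. The orthogonal case is $\psi=\pi/2$. An
embedded circle pattern for $\Z_+^2$ and $\alpha_\psi$ consists of kites in $\C$
with disjoint interiors, glued as in Definition~\ref{defPattern}.

The map $f=Z^\gamma:\Z_+^2\to\C$ is determined by $f_{0,0}=0$, $f_{1,0}=1$,
$f_{0,1}=\mathrm e^{i\sigma}$ and the equations
\begin{gather}
 \frac{(f_{n,m}-f_{n+1,m})(f_{n+1,m+1}-f_{n,m+1})}
      {(f_{n+1,m}-f_{n+1,m+1})(f_{n,m+1}-f_{n,m})}=\mathrm e^{2i\psi},\notag\\
 \begin{split}
 \gamma f_{n,m}={}&2n\,\frac{(f_{n+1,m}-f_{n,m})(f_{n,m}-f_{n-1,m})}
                            {f_{n+1,m}-f_{n-1,m}}\\
 &+2m\,\frac{(f_{n,m+1}-f_{n,m})(f_{n,m}-f_{n,m-1})}{f_{n,m+1}-f_{n,m-1}} .
 \end{split}\label{eqConstraint}
\end{gather}
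By~\cite{AB00,Ag03} for $\psi=\pi/2$ and~\cite{Agpsi} in general, its
quadrilaterals are the kites of an embedded circle pattern for $\Z_+^2$ and
$\alpha_\psi$, with angle $\sigma$ at the origin, $f_{n,0}\in\R_+$ and
$f_{0,m}\in\mathrm e^{i\sigma}\R_+$. This is the \emph{$Z^\gamma$-circle
pattern}.

\subsection{Uniqueness}

For $\psi=\pi/2$ the next statement is \cite[Theorem~4.4]{Bue10}. For other
$\psi$ it is \cite[Theorem~6.7]{Bue10} without the assumption of convex kites
and without the restriction on $\gamma$.

\begin{theorem}[Rigidity of $Z^\gamma$-circle patterns]\label{theoSector}
Let $0<\gamma<2$ and $0<\psi<\pi$. Up to scaling, the $Z^\gamma$-circle pattern
is the only embedded circle pattern for $\Z_+^2$ and $\alpha_\psi$ such that
\begin{enumerate}
\item[(i)] the union of its kites is the sector
 $S=\{t\,\mathrm e^{i\beta}:t\ge0,\ 0\le\beta\le\sigma\}$;
\item[(ii)] the centers belonging to the white vertices $(n,0)$ and $(0,m)$ lie
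 on $\R_+$ and on $\mathrm e^{i\sigma}\R_+$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an embedded pattern contained in $S$ which satisfies (ii). Its corner
circle is centered at the origin. At a black boundary vertex the two kites have
total angle $\psi+(\pi-\psi)=\pi$, so all boundary edges lie on the sides of
$S$. Glue four copies of $S$, alternately reflected, to form the cone
$X_{4\sigma}$. We obtain an embedded circle pattern on $X_{4\sigma}$ for the
square grid $\D=\Z^2$ and for the labelling which extends $\alpha_\psi$ by
reflection in the axes. If (i) holds, it covers the cone. By
Theorem~\ref{theoCone}, two patterns with (i) and (ii) have proportional radii.
After a scaling their corner kites coincide, and then all kites do.

This proves uniqueness. For completeness we check that the $Z^\gamma$-pattern
itself satisfies~(i), compare~\cite{Ag03,Ag05}. For even $n>0$,
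equation~\eqref{eqConstraint} reads $n\,r(n,0)=\gamma f_{n,0}\ge\gamma$. So the
radii along $\R_+$ have infinite sum, and likewise along the other side of $S$.
The boundary edges therefore fill $\partial S$, and the embedded pattern lies
in $S$. Reflection gives an unbounded pattern on $X_{4\sigma}$. By
Lemma~\ref{lemDist}, each bounded set contains only finitely many of its black
vertices.

Let $U\subset X_{4\sigma}$ be the open set covered by the kites. For a point $x$
of a half kite $(b,v,w)$ let $\delta(x)$ be its distance from $b$ within this
triangle. By the symmetry of the kites, $\delta$ is well defined on $U$ and
$1$-Lipschitz along paths. Suppose that the radial segment from the apex to a
point $y$ lies in $U$, except possibly for $y$. On it
$\delta\le r(0,0)+\rho(y)$, so it is covered by half kites with
$\rho(b)\le r(0,0)+2\rho(y)$. These are finitely many closed sets, hence
$y\in U$. Thus $U$ contains every ray from the apex, which proves~(i).
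\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of quasicrystallic circle patterns}\label{secQuasi}

Let $\D$ be a quasicrystallic rhombic embedding covering $\C$, and let
$\alpha(e)$ be the angle of the rhombus $e$ at its black vertices. This
labelling takes finitely many values in $(0,\pi)$, so the assumptions of
Section~\ref{secPatterns} hold. The rhombi themselves are the kites of the
\emph{isoradial} pattern of $\D$, whose circles all have radius one.

\begin{theorem}[Rigidity of isoradial quasicrystallic circle patterns]
Every embedded circle pattern in $\C$ for $\D$ and $\alpha$ is similar to the
isoradial one.
\end{theorem}

\begin{proof}
Translate the center belonging to the vertex $0$ to the origin. The isoradial
pattern is unbounded, so Theorem~\ref{theoCone} applies with $\Theta=2\pi$.
\end{proof}

This contains \cite[Theorems~3.1 and~5.8]{Bue10}. As there, the given pattern is
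not assumed to cover the plane. The hypothesis that the brick of the
quad-surface of $\D$ contains a sublattice $\Z^2$ is not needed.

The remaining rigidity theorems of~\cite{Bue10} concern the
\emph{quasicrystallic $Z^\gamma$-circle pattern} of $\D$, an embedded pattern
for $\D$ and $\alpha$ on the cone of angle $2\pi\gamma$; see
\cite[Section~13]{BMS05} and \cite[Section~6.1]{Bue10}. The way it is
constructed plays no role in its uniqueness.

\begin{theorem}[Rigidity of quasicrystallic $Z^\gamma$-circle patterns]
Let $\CP_\gamma$ be any embedded circle pattern on $X_{2\pi\gamma}$ for $\D$ and
$\alpha$, for instance the quasicrystallic $Z^\gamma$-circle pattern. Then every
equally oriented embedded circle pattern for $\D$ and $\alpha$ which covers
$X_{2\pi\gamma}$, with the circle of the vertex $0$ centered at the apex, arises
from $\CP_\gamma$ by a scaling and a rotation about the apex.
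\end{theorem}

\begin{proof}
A pattern covering the cone is unbounded. Apply Theorem~\ref{theoCone} with
$\Theta=2\pi\gamma$.
\end{proof}

This gives the uniqueness asserted in \cite[Theorems~6.8--6.10]{Bue10}, without
their conditions on $\gamma$, on the intersection angles, on the brick and on
the convexity of kites. (In Theorem~6.10 there, the assumption that $\D$ covers
the plane is stated in the accompanying Lemma~6.11.)

\end{document}
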